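\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title{The minimum spectral radius of\\ $k$-trees and clique-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$k$-tree} is a graph built from $K_{k+1}$ by repeatedly joining a new vertex to a $k$-clique. Maximal outerplanar graphs are $2$-trees, and O recently proved that the square of the path has the smallest spectral radius among them. In this paper, we prove that for all $k$ and $n$, the $k$th power $P_n^k$ of the path is the unique $n$-vertex $k$-tree with the smallest spectral radius. The same holds for the signless Laplacian, and for every matrix $\alpha D+(1-\alpha)A$ with $0\le\alpha<1$. The proof shows that every $k$-tree can be obtained from $P_n^k$ by moving ends of edges toward the middle of the path, and it needs no numerical verification. We also show that $P_n^k$ remains the unique minimizer among all graphs whose vertices are covered by a family of $(k+1)$-cliques connected through common $k$-cliques, provided that $n\ge10^4k^{10}$. For the adjacency matrix and $k=2$, this holds for every $n$.
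\end{abstract}

\section{Introduction}

Let $A(G)$ be the adjacency matrix of a graph $G$, and let $D(G)$ be the diagonal matrix of its degrees. The largest eigenvalue $\rho(G)$ of $A(G)$ is the \emph{spectral radius} of $G$. Following Nikiforov~\cite{Nikiforov}, for $0\le\alpha<1$ we put $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$ and write $\rho_\alpha(G)$ for the largest eigenvalue of this matrix. Thus $\rho_0=\rho$, and $2\rho_{1/2}$ is the signless Laplacian spectral radius. The problem of Brualdi and Solheid~\cite{BrualdiSolheid} asks for the graphs with extreme spectral radius in a given class.

The complete graph $K_{k+1}$ is a \emph{$k$-tree}, and so is every graph obtained from a $k$-tree by adding a vertex whose neighborhood is a $k$-clique. The $1$-trees are the nontrivial trees, and the maximal outerplanar graphs on at least three vertices are the $2$-trees in which no edge lies in three triangles.

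The maximizers of $\rho$ in these classes are known. Hong~\cite{Hong} proved that among $n$-vertex $k$-trees the maximizer is $K_k\vee\overline{K_{n-k}}$; see also~\cite{CondeDratmanGrippo}. The outerplanar problem was solved by Tait and Tobin~\cite{TaitTobin} for large $n$ and by Lin and Ning~\cite{LinNing} for all $n$. For other recent work on the spectra of $k$-trees, see~\cite{GengGuoPark,dePaula}. As for minimizers, Collatz and Sinogowitz~\cite{CollatzSinogowitz} proved that the path has the smallest spectral radius among connected graphs, and Nikiforov, Past\'en, Rojo, and Soto~\cite{NPRS} extended this to $\rho_\alpha$. Let $P_n^k$ be the graph obtained from the $n$-vertex path by joining every two vertices at distance at most $k$. O~\cite{O} recently proved that $P_n^2$ is the unique minimizer of $\rho$ among $n$-vertex maximal outerplanar graphs, using three local operations and a finite list of numerical certificates. To our knowledge, the minimizer among all $k$-trees has not been determined for any $k\ge2$. We determine it for all $k$, $n$, and $\alpha$.

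\begin{thm}\label{thm:main}
Let $k\ge1$ and $0\le\alpha<1$. For every $n$-vertex $k$-tree $G$,
$$\rho_\alpha(G)\ge\rho_\alpha(P_n^k),$$
with equality if and only if $G\cong P_n^k$.
\end{thm}

The theorem of O is the case in which $k=2$, $\alpha=0$, and $G$ is outerplanar.

The Collatz--Sinogowitz theorem concerns all connected graphs, and connectivity also has an analogue for larger cliques. Call a family $\mathcal F$ of $(k+1)$-cliques \emph{linked} if the graph on $\mathcal F$ in which two cliques are adjacent when they share $k$ vertices is connected. A graph is \emph{$K_{k+1}$-connected} if some linked family of its $(k+1)$-cliques covers all its vertices. Examples are the $k$-trees, the $k$-connected chordal graphs, and the graphs of triangulations of connected $k$-manifolds with or without boundary. For $k\ge2$ such a graph need not contain a spanning $k$-tree, so the next theorem does not follow from Theorem~\ref{thm:main} by deleting edges.

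\begin{thm}\label{thm:connected}
Let $G$ be an $n$-vertex $K_{k+1}$-connected graph, and suppose that
\begin{itemize}
\item[\rm (i)] $k=2$ and $\alpha=0$, or
\item[\rm (ii)] $n\ge10^4k^{10}$ and $0\le\alpha<1$.
\end{itemize}
Then $\rho_\alpha(G)\ge\rho_\alpha(P_n^k)$, with equality if and only if $G\cong P_n^k$.
\end{thm}

We have not optimized the bound on $n$ in~(ii), but an example in Section~\ref{sec:concluding} shows that some bound is needed.

The proofs go as follows. We number the vertices of $P_n^k$ from the middle outward, alternating between the two sides, so that its Perron vector is nonincreasing (Lemma~\ref{lem:band}). A \emph{compression} of $P_n^k$ is obtained by replacing the smaller ends of some edges by still smaller vertices, and every nontrivial compression has larger spectral radius (Lemma~\ref{lem:compression}). These tools are given in Section~\ref{sec:tools}. The numbering is the symmetric decreasing arrangement of Hardy, Littlewood, and P\'olya~\cite[Chapter~X]{HLP}, and moving edges toward larger Perron entries is a standard device; see~\cite{WuXiaoHong}.

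The main new step, in Section~\ref{sec:main}, is that every $k$-tree is a compression of $P_n^k$ (Theorem~\ref{thm:label}). To see this, we delete vertices of degree $k$ so that no two consecutively deleted vertices are adjacent, and we order the remaining clique by the time at which each of its vertices first misses a neighbor. Theorem~\ref{thm:main} follows at once, and a variant of the ordering gives Theorem~\ref{thm:connected}(i). For Theorem~\ref{thm:connected}(ii), it suffices to consider graphs with spectral radius at most $2k$, a reduction used in~\cite{O} for $k=2$. We find a long power of a path in such a graph, unfold the graph along it, and show that the unfolded graph is a compression.

\section{Definitions and Tools}\label{sec:tools}

Throughout, $k\ge1$ and $0\le\alpha<1$ are fixed, and $[m]=\{1,\ldots,m\}$. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$. For every vector $x$,
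\begin{equation}\label{eq:form}
x^{\mathsf T}A_\alpha(G)x=\sum_{uv\in E(G)}\bigl(\alpha x_u^2+\alpha x_v^2+2(1-\alpha)x_ux_v\bigr).
\end{equation}
Each summand is at least $2x_ux_v$, and the row sums of $A_\alpha(G)$ are the degrees, so
\begin{equation}\label{eq:basic}
\rho(G)\le\rho_\alpha(G)\le\Delta(G).
\end{equation}
We use the following parts of Perron--Frobenius theory; see~\cite{BrouwerHaemers}. If $G$ is connected, then $\rho_\alpha(G)$ has a unique positive unit eigenvector, the \emph{Perron vector}, and $\rho_\alpha(H)<\rho_\alpha(G)$ for every proper subgraph $H$ of $G$. If $y$ is a positive vector with $A_\alpha(G)y\le\lambda y$ entrywise, then $\rho_\alpha(G)\le\lambda$.

Let $B_n$ be the copy of $P_n^k$ on $[n]$ whose underlying path visits the vertices in the order
$$\ldots,\ 7,\ 5,\ 3,\ 1,\ 2,\ 4,\ 6,\ 8,\ \ldots$$
(Figure~\ref{fig:B}). For $1\le m<i$, put
$$\nu(i,m)=\min\Bigl\{m,\ k-\Bigl\lfloor\frac{i-m-1}{2}\Bigr\rfloor\Bigr\}.$$

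\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.8pt}]
 \foreach \l/\p in {9/0,5/2,1/4,4/6,8/8} \node[v,label=below:$\l$] (n\l) at (0.8*\p,0) {};
 \foreach \l/\p in {7/1,3/3,2/5,6/7} \node[v,label=above:$\l$] (n\l) at (0.8*\p,1.2) {};
 \draw (n9)--(n7)--(n5)--(n3)--(n1)--(n2)--(n4)--(n6)--(n8);
 \draw (n9)--(n5)--(n1)--(n4)--(n8) (n7)--(n3)--(n2)--(n6);
\end{tikzpicture}
\caption{The graph $B_9$ for $k=2$.}
\label{fig:B}
\end{figure}

\begin{lemma}\label{lem:band}
Let $n\ge k+1$.
\begin{itemize}
\item[\rm (i)] For $1\le m<i\le n$, the set $[m]$ induces $B_m$ in $B_n$, and the vertex $i$ has exactly $\max\{0,\nu(i,m)\}$ neighbors in $[m]$. Every vertex $i\le n-2k$ has degree $2k$.
\item[\rm (ii)] The Perron vector $x$ of $A_\alpha(B_n)$ satisfies $x_1\ge x_2\ge\cdots\ge x_n>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $[m]$ is an interval of the underlying path. The vertices between $i$ and this interval are those of $i-2,i-4,\ldots$ that exceed $m$, and there are $\lfloor(i-m-1)/2\rfloor$ of them. This gives the first two statements. The last holds because, for $n>2k$, the $2k$ largest vertices are the first $k$ and the last $k$ vertices of the path.

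(ii) In this proof we index vectors by the positions $1,\ldots,n$ along the path and extend them by zero to $\mathbb Z$. Put $c=(n+1)/2$, and call a nonnegative vector $z$ \emph{centered} if $z_p\ge z_q$ whenever $|p-c|\le|q-c|$. Write $A=A(B_n)$ and $D=D(B_n)$. If $z$ is centered, then $z'=(A+I)z$ is symmetric about $c$, and for $1\le p\le c-1$ we have
$$z'_{p+1}-z'_p=z_{p+k+1}-z_{p-k}\ge0.$$
Hence $z'$ is centered. In particular, the degree vector $(A+I)\mathbf 1-\mathbf 1$ is centered, and therefore so is $Dz$. Thus the matrix
$$A_\alpha(B_n)+(1-\alpha)I=\alpha D+(1-\alpha)(A+I)$$
maps centered vectors to centered vectors. It is primitive, so the normalized images of $\mathbf 1$ under its powers converge to the Perron vector, which is therefore centered. Finally, the distance from $c$ to the position of the vertex $i$ is nondecreasing in $i$.
\end{proof}

A graph $H$ on $[n]$ is a \emph{compression} of $B_n$ if it is obtained by replacing every edge $ij$ of $B_n$, where $j<i$, by an edge $ij'$ with $j'\le j$, so that distinct edges are replaced by distinct edges. Suppose that every vertex $i$ of a graph $H$ on $[n]$ has exactly $\min\{k,i-1\}$ smaller neighbors, and that
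\begin{equation}\label{eq:count}
|N_H(i)\cap[m]|\ge\nu(i,m)\qquad\text{for }1\le m<i\le n.
\end{equation}
Then $H$ is a compression. Indeed, by Lemma~\ref{lem:band}(i), for $r\le\min\{k,i-1\}$ the $r$th smallest neighbor of $i$ in $H$ is at most the $r$th smallest neighbor of $i$ in $B_n$.

\begin{lemma}\label{lem:compression}
Let $H$ be a compression of $B_n$ with $H\ne B_n$.
\begin{itemize}
\item[\rm (i)] There is a vertex $t$ such that $[t]$ induces $B_t$ in $H$ and $N_{B_n}(t)\subsetneq N_H(t)$.
\item[\rm (ii)] $\rho_\alpha(H)>\rho_\alpha(B_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $t$ be the least value of $j'$ over all replacements of an edge $ij$ by $ij'$ with $j'<j$. Every edge of $B_n$ whose smaller end is at most $t$ is then replaced by itself. Since replacements preserve larger ends, $[t]$ induces $B_t$ in $H$. Moreover, $t$ keeps all its edges and receives at least one more.

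(ii) Let $x$ be the Perron vector of $A_\alpha(B_n)$. By Lemma~\ref{lem:band}(ii), no replacement decreases the corresponding summand of~\eqref{eq:form}, so
$$\rho_\alpha(H)\ge x^{\mathsf T}A_\alpha(H)x\ge x^{\mathsf T}A_\alpha(B_n)x=\rho_\alpha(B_n).$$
Equality would give $A_\alpha(H)x=\rho_\alpha(B_n)x=A_\alpha(B_n)x$. This fails in coordinate $t$, by~(i) and the positivity of $x$.
\end{proof}

The last tool is a form of Dirac's theorem on simplicial vertices~\cite{Dirac}; see also Rose~\cite{Rose}. We include the short proof.

\begin{lemma}\label{lem:ktree}
Let $G$ be a $k$-tree with $n\ge k+2$ vertices, and let $v$ be a vertex of degree $k$. Then $N_G[v]$ is a clique, $G-v$ is a $k$-tree, and some vertex outside $N_G[v]$ has degree $k$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=k+2$, then $G$ is a complete graph minus an edge, and the statement is clear. Let $n\ge k+3$, and let $w$ be the last vertex added in the construction of $G$. If $v=w$, the first two statements hold by definition. By induction $G-w$ has two nonadjacent vertices of degree $k$, and one of them lies outside the clique $N_G(w)$. If $v\ne w$, then $v$ is not adjacent to $w$, because $G-w$ has minimum degree $k$. Thus $w$ is the required vertex. By induction $N_G[v]$ is a clique and $G-w-v$ is a $k$-tree, and adding $w$ back shows that $G-v$ is a $k$-tree.
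\end{proof}

\section{Main Results}\label{sec:main}

We begin with the combinatorial statement on which both theorems rest.

\begin{thm}\label{thm:label}
Every $n$-vertex $k$-tree is isomorphic to a compression of $B_n$.
\end{thm}

\begin{proof}
Let $G$ be an $n$-vertex $k$-tree; we may assume that $n\ge k+2$. Put $G_n=G$, and give the label $n$ to a vertex of degree $k$. For $i=n,n-1,\ldots,k+2$, suppose that the vertex $i$ has degree $k$ in the $i$-vertex $k$-tree $G_i$. By Lemma~\ref{lem:ktree}, we can give the label $i-1$ to a vertex of degree $k$ in $G_i$ outside $N_{G_i}[i]$. This vertex also has degree $k$ in the $k$-tree $G_{i-1}=G_i-i$. We have now assigned the labels $k+1,\ldots,n$, and
\begin{equation}\label{eq:consecutive}
i-1\text{ and }i\text{ are nonadjacent for }k+2\le i\le n.
\end{equation}
For $k+1\le i\le n$, let $C_i=N_{G_i}[i]$. Each $C_i$ is a $(k+1)$-clique, and $C_{k+1}=V(G_{k+1})$.

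For $i\ge k+2$, let $p(i)$ be the least $p\ge k+1$ with $C_i\setminus\{i\}\subseteq V(G_p)$. Then $p(i)<i$ and $C_i\setminus\{i\}\subseteq C_{p(i)}$. The inclusion is clear if $p(i)=k+1$, and otherwise it holds because $p(i)$ belongs to the clique $C_i$. Together with~\eqref{eq:consecutive}, this gives
\begin{equation}\label{eq:parent}
|C_{p(i)}\setminus C_i|=1\quad\text{for }i\ge k+2,\qquad p(i)\le i-2\quad\text{for }i\ge k+3.
\end{equation}

It remains to label the other $k$ vertices of $C_{k+1}$. For $u\in C_{k+1}$, let $\tau(u)$ be the least $i$ with $u\notin C_i$, and let $\tau(u)=\infty$ if there is none. If $\tau(u)=i<\infty$, then $u$ is the unique vertex of $C_{p(i)}\setminus C_i$. Hence the finite values of $\tau$ are distinct. They are at least $k+2$, and $\tau(k+1)=k+2$ by~\eqref{eq:consecutive}. Assign the labels $1,\ldots,k$ so that $\tau(1)\ge\tau(2)\ge\cdots\ge\tau(k+1)$. Then $\tau(m)\ge2k+3-m$ for $m\le k+1$, and so
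\begin{equation}\label{eq:core}
[m]\subseteq C_i\qquad\text{whenever }m\le k+1\le i\le\min\{n,\,2k+2-m\}.
\end{equation}

Every vertex $i$ has exactly $\min\{k,i-1\}$ smaller neighbors, so it suffices to verify~\eqref{eq:count}. For $i\le k+1$ it holds because $[k+1]$ is a clique. For $i\ge k+1$ and $m<i$, we must show that $|C_i\cap[m]|\ge\nu(i,m)$.

Suppose first that $m\ge k$. The clique $C_i\setminus[m]$ lies in $\{m+1,\ldots,i\}$ and contains $i$, and by~\eqref{eq:consecutive} it contains no two consecutive integers. Hence it has at most $\lfloor(i-m-1)/2\rfloor$ elements other than $i$, and $|C_i\cap[m]|\ge k-\lfloor(i-m-1)/2\rfloor\ge\nu(i,m)$.

Now fix $m<k$ and use induction on $i\ge k+1$. If $i\le2k+2-m$, then $|C_i\cap[m]|=m$ by~\eqref{eq:core}. Let $i\ge2k+3-m$. Then $i\ge k+3$ and $k-\lfloor(i-m-1)/2\rfloor\le m-1$. By~\eqref{eq:parent} and the induction hypothesis,
$$|C_i\cap[m]|\ge\nu(p(i),m)-1\ge\nu(i-2,m)-1=\min\Bigl\{m-1,\ k-\Bigl\lfloor\frac{i-m-1}{2}\Bigr\rfloor\Bigr\}=\nu(i,m).$$
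This proves~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:label}, we may assume that $G$ is a compression of $B_n$. Then either $G=B_n\cong P_n^k$, or $\rho_\alpha(G)>\rho_\alpha(P_n^k)$ by Lemma~\ref{lem:compression}(ii).
\end{proof}

In a $K_3$-connected graph, the analogous ordering may fail to give a compression. Each failure, however, exhibits an additional edge, which more than makes up for the loss.

\begin{proof}[Proof of Theorem~\ref{thm:connected}(i)]
Here $k=2$, and we may assume that $n\ge4$. There is a tree $T$ whose nodes are distinct triangles covering $V(G)$ and in which adjacent nodes share an edge. In a subtree of $T$, a vertex of a node is \emph{private} if it lies in no other node of the subtree. To \emph{prune} a subtree is to delete leaves without a private vertex, one at a time, until none is left; this does not change the set of covered vertices. In a pruned subtree with at least two nodes, every leaf has exactly one private vertex.

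Let $T_n$ be obtained by pruning $T$, let $C_n$ be a leaf of $T_n$, and give the label $n$ to its private vertex. For $i=n,n-1,\ldots,4$, suppose that $T_i$ is pruned, covers $i$ vertices, and has a leaf $C_i$ with private vertex $i$. Choose another leaf $C_{i-1}$, give the label $i-1$ to its private vertex, and let $T_{i-1}$ be obtained by pruning $T_i-C_i$. The node $C_{i-1}$ survives because it has a private vertex. It is a leaf of $T_{i-1}$ if $i\ge5$, and it is the only node if $i=4$. Label the two remaining vertices of $C_3$ by $1$ and $2$. Then
$$i\in C_i\subseteq[i]\quad\text{for }i\ge3,\qquad i-1\notin C_i\quad\text{for }i\ge4.$$
If $n\ge5$, then $C_5$ contains $1$ or $2$, and we choose these two labels so that $1\in C_5$.

Let $H$ be the spanning subgraph of $G$ formed by the edge $\{1,2\}$ and the edges from $i$ to $C_i\setminus\{i\}$ for $i\ge3$. It agrees with $B_n$ on $[4]$. For $i\ge5$, the smaller neighbors of $i$ in $B_n$ are $i-4$ and $i-2$. Its smaller neighbors $j<j'$ in $H$ satisfy $j\le i-4$ and $j'\le i-2$, unless $C_i=\{i-3,i-2,i\}$. In that case we call $i$ \emph{bad}. If no vertex is bad, then $H$ is a compression of $B_n$. By Lemma~\ref{lem:compression}(ii), $\rho(G)\ge\rho(H)\ge\rho(B_n)$, with equality throughout only if $G=H=B_n$.

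Suppose that some vertex is bad. Every bad vertex $i$ satisfies $i\ge6$, so $i-3\notin C_{i-2}$, and $\{i-3,i-2\}$ is an edge of $G$ outside $H$. These edges are distinct for distinct $i$. With $x$ the Perron vector of $A(B_n)$, Lemma~\ref{lem:band}(ii) gives
$$\frac{\rho(G)-\rho(B_n)}2\ge\sum_{i\text{ bad}}\bigl(x_ix_{i-3}+x_{i-2}x_{i-3}-x_ix_{i-4}\bigr)\ge\sum_{i\text{ bad}}x_i\,(2x_{i-3}-x_{i-4}).$$
For $i\ge6$, the vertex $i-2$ is adjacent in $B_n$ to $i$ and to two vertices of $[i-4]$. Hence $4x_{i-3}\ge\rho(B_n)x_{i-2}>2x_{i-4}$. Every term of the last sum is thus positive, and $\rho(G)>\rho(B_n)$.
\end{proof}

For general $k$ we use the following ordering. The members of a linked family can be listed so that each one after the first shares $k$ vertices with an earlier one. List the covered vertices in order of first appearance. Then the first $k+1$ vertices form a clique, and every later vertex is adjacent to all vertices of some $k$-clique of earlier vertices. We call this a \emph{growth order} of the family.

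\begin{proof}[Proof of Theorem~\ref{thm:connected}(ii)]
Suppose that $\rho_\alpha(G)\le\rho_\alpha(P_n^k)$; we show that $G\cong P_n^k$. By~\eqref{eq:basic}, $\rho(G)\le\rho_\alpha(G)\le2k$. Let $\mathcal F$ be a linked family of $(k+1)$-cliques covering $V(G)$, and put
$$h=37k^6,\qquad \ell=2h+4k,\qquad m=\ell+2k\le80k^6.$$

\begin{claim}[1]
The graph $G$ contains an induced copy of $P_\ell^k$ all of whose vertices have degree $2k$ in $G$.
\end{claim}

\noindent\textit{Proof.} Take a growth order of $\mathcal F$. Let $G_0$ be a spanning subgraph of $G$ consisting of the initial clique and, for each later vertex, $k$ edges to earlier vertices. It has $kn-\binom{k+1}2$ edges. Since no vertex has more than $k$ earlier neighbors in $G_0$, any $m$ vertices span at most $km-\binom{k+1}2$ edges of $G_0$, and a $(k+1)$-clique of $G_0$ is determined by its last vertex.

From $\rho(G)\le2k$ we obtain $|E(G)|\le kn$ and $\sum_v\deg(v)^2=\|A(G)\mathbf 1\|^2\le4k^2n$. Hence at most $\binom{k+1}2$ edges of $G$ lie outside $G_0$, and
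$$\sum_v(\deg(v)-2k)^2\le8k\bigl(kn-|E(G)|\bigr)\le8k\binom{k+1}2\le8k^3.$$
Let $Z$ consist of the vertices of degree different from $2k$ and the ends of the edges outside $G_0$. It is nonempty, since $G_0$ is not $2k$-regular. Let $Y$ be the set of vertices outside $Z$ with a neighbor in $Z$. Then
$$|Z|\le8k^3+k(k+1)\le10k^3,\qquad |Y|\le\sum_{v\in Z}\deg(v)\le2k|Z|+8k^3\le28k^4.$$

Partition the members of $\mathcal F$ disjoint from $Z$ into maximal linked subfamilies. Since $\mathcal F$ is linked and some member meets $Z$, each subfamily has a member that shares $k$ vertices with a member meeting $Z$. These $k$ vertices lie in $Y$. A vertex $y\in Y$ lies in at most $2k+1$ members disjoint from $Z$, because each of them is a clique of $G_0$ whose last vertex is in $N_G[y]$. So there are at most $(2k+1)|Y|/k\le84k^4$ subfamilies. Together they cover all vertices outside $Y\cup Z$, and there are at least $n-38k^4\ge84k^4m$ such vertices. Thus some subfamily covers at least $m$ vertices.

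Let $U$ be the set of the first $m$ vertices in a growth order of this subfamily. As $U\cap Z=\emptyset$, the graph $G[U]=G_0[U]$ has at most $km-\binom{k+1}2$ edges. Hence every vertex of $U$ after the first $k+1$ has exactly $k$ earlier neighbors in $U$, and $G[U]$ is a $k$-tree. By Theorem~\ref{thm:label}, we may regard $G[U]$ as a compression of $B_m$. If it equals $B_m$, we are done. Otherwise, the vertex $t$ of Lemma~\ref{lem:compression}(i) has degree less than $2k$ in $B_m$, because it has degree $2k$ in $G$. By Lemma~\ref{lem:band}(i), $t>m-2k=\ell$, so $[\ell]$ induces $B_\ell$. \hfill$\diamond$

\medskip
The two ends of this copy may be connected through the rest of $G$. We separate them by duplicating vertices.

\begin{claim}[2]
There are a graph $H$ with vertices $w_1,\ldots,w_N$, where $N\ge n$, and indices $a$ and $b=a+\ell-1$ with the following properties.
\begin{itemize}
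\item[\rm (a)] The vertices $w_a,\ldots,w_b$, in this order, induce $P_\ell^k$. The other edges of $H$ are $k$ edges from $w_i$ to $\{w_{b-k+1},\ldots,w_{i-1}\}$ for each $i>b$, and $k$ edges from $w_i$ to $\{w_{i+1},\ldots,w_{a+k-1}\}$ for each $i<a$.
\item[\rm (b)] We have $\rho_\alpha(H)\le\rho_\alpha(G)$, and if $N=n$, then $H$ is isomorphic to a spanning subgraph of $G$.
\end{itemize}
\end{claim}

\noindent\textit{Proof.} Let $W$ be the vertex set of the copy in Claim~1, in path order. Let $L$ and $R$ be its first and last $k$ vertices, and put $S=W\setminus(L\cup R)$. A vertex of $S$ has $2k$ neighbors in $W$ and so has no others. Hence a member of $\mathcal F$ that meets $S$ consists of $k+1$ consecutive vertices of $W$.

Starting from the set $R$, add a new vertex of $G-S$ with at least $k$ neighbors in the current set for as long as this is possible, and record $k$ such edges at each step. Let $V_R$ be the final set, and define $V_L$ in the same way from $L$. We show that $V(G)=S\cup V_L\cup V_R$. Let $v\notin W$. Since $\mathcal F$ is linked, there are members $F_0,F_1,\ldots,F_r$ with $r\ge1$ such that consecutive ones share $k$ vertices, $F_0$ is the only one meeting $S$, and $v\in F_r$. Then $F_0\cap F_1$ is $L$ or $R$, say $R$. By induction, $F_1,\ldots,F_r\subseteq V_R$, so $v\in V_R$.

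To form $H$, start with $G[W]$. Append on the right a new copy of each vertex of $V_R\setminus R$, in the order of addition, and put the recorded edges on $R$ and these copies. Append new copies of the vertices of $V_L\setminus L$ on the left in the symmetric way. Then~(a) holds.

Let $f:V(H)\to V(G)$ send every vertex to its original. This map is surjective and sends edges to edges. Hence $N\ge n$, and $f$ embeds $H$ in $G$ if $N=n$. Moreover, $f$ is injective on $W$, on $S\cup R$ together with the right copies, and on $S\cup L$ together with the left copies. Every neighborhood in $H$ lies in one of these three sets, so $f$ maps $N_H(w)$ injectively into $N_G(f(w))$ for every $w$. If $y$ is the Perron vector of $A_\alpha(G)$, it follows that $A_\alpha(H)(y\circ f)\le\rho_\alpha(G)(y\circ f)$ entrywise. Thus $\rho_\alpha(H)\le\rho_\alpha(G)$. \hfill$\diamond$

\begin{claim}[3]
The graph $H$ is isomorphic to a compression of $B_N$.
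\end{claim}

\noindent\textit{Proof.} Let $P$ be the $k$th power of the path $w_1\cdots w_N$. By~(a), $H$ is obtained from $P$ as follows. For each $i>b$, the left ends of the edges $w_{i-k}w_i,\ldots,w_{i-1}w_i$ stay in place or move to the left, but not beyond $w_{b-k+1}$. For each $i<a$, the symmetric change is made. If we identify $P$ with $B_N$, the labels increase outward on each side of the middle. It therefore suffices to show that every moved end stays on its own side of the middle.

Put $z_i=\min\{1,\,i/h,\,(N+1-i)/h\}$ for $1\le i\le N$, and $z_i=0$ for all other integers $i$. The sequence $z_i$ is nonincreasing for $i\ge h$, and $b-k+1\ge h$. This and the symmetric statement on the left give $z^{\mathsf T}A(H)z\ge z^{\mathsf T}A(P)z$. Thus the matrix $M=2kI-A(H)$ satisfies
$$z^{\mathsf T}Mz\le\sum_{d=1}^k\sum_{i\in\mathbb Z}(z_{i+d}-z_i)^2\le\sum_{d=1}^kd^2\sum_{i\in\mathbb Z}(z_{i+1}-z_i)^2\le\frac{2k^3}h.$$
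By~\eqref{eq:basic} and~(b), $\rho(H)\le2k$, so $M$ is positive semidefinite. The Cauchy--Schwarz inequality gives $(Mz)_i^2\le M_{ii}\,z^{\mathsf T}Mz\le4k^4/h$, and hence
\begin{equation}\label{eq:residual}
|(Mz)_i|<\frac1{3k}\qquad\text{for }1\le i\le N.
\end{equation}

Suppose that some end is moved on the right. Then $H$ has an edge $w_jw_i$ with $i>b$ and $j<i-k$; choose one with $j$ minimum. We have $j\ge b-k+1$, so $j-k\ge\max\{a,h\}$. All $2k$ edges of $P$ at $w_j$ belong to $H$. Indeed, if such an edge $w_pw_q$ with $p<q$ were missing, then $q>b$, and $w_q$ would have a neighbor $w_r$ with $r<q-k\le p\le j$, contrary to the choice of $j$.

If $j\le N-h-k$, then $z_{j-k}=\cdots=z_{j+k}=1$. Since $w_j$ has the further neighbor $w_i$, we obtain $(Mz)_j\le-z_i$ and $(Mz)_i\le2kz_i-1$. Therefore $2k(Mz)_j+(Mz)_i\le-1$, which contradicts~\eqref{eq:residual}. Hence $j>N-h-k\ge N/2+k$. A vertex $w_q$ with $q>b$ whose edges to the left differ from those in $P$ has a leftmost neighbor of index less than $q-k$, and this index is at least $j$. So every end moved on the right stays to the right of the middle. The left side is symmetric. \hfill$\diamond$

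\medskip
By Claims~2 and~3 and Lemma~\ref{lem:compression}(ii),
$$\rho_\alpha(P_n^k)\ge\rho_\alpha(G)\ge\rho_\alpha(H)\ge\rho_\alpha(P_N^k)\ge\rho_\alpha(P_n^k),$$
so equality holds throughout. The last equality gives $N=n$, and the one before it gives $H\cong P_n^k$. By Claim~2(b), $H$ is a spanning subgraph of the connected graph $G$ with the same value of $\rho_\alpha$. Hence $G\cong P_n^k$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The proof in~\cite{O} lowers the spectral radius step by step within the class of maximal outerplanar graphs. Theorem~\ref{thm:label} instead compares a $k$-tree with $P_n^k$ in a single step. Its labeling does not depend on the matrix, and this is why one argument covers every $\alpha$.

It is essential in Theorem~\ref{thm:main} that each new vertex is joined to a clique. Joining a new vertex to the two nonadjacent vertices of $P_4^2$ gives a graph with as many vertices and edges as $P_5^2$. Its spectral radius is the largest root of $\lambda^3-\lambda^2-6\lambda+2$, which is less than $2.86$, whereas $\rho(P_5^2)\ge\|A(P_5^2)\mathbf 1\|/\sqrt5=\sqrt{42/5}>2.89$.

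O~\cite{O} asked which maximal planar graphs have the minimum spectral radius. Since $P_n^3$ is planar, Theorem~\ref{thm:main} shows that it is the unique minimizer among the planar $3$-trees, that is, the stacked triangulations. Our results do not settle the question for all maximal planar graphs, which need not contain $K_4$.

Theorem~\ref{thm:connected}(ii) is false without a lower bound on $n$. Partition the vertices of $K_6$ into three pairs, and for each pair add a vertex adjacent to the other four vertices of $K_6$. The resulting graph $G$ is $K_5$-connected, has $9$ vertices, and has maximum degree $7$, while $P_9^4$ has a vertex of degree $8$. Hence $\rho_\alpha(G)\le7<8\alpha\le\rho_\alpha(P_9^4)$ for $\alpha>7/8$. We know of no such example for the adjacency matrix.

\begin{que}\label{que:all}
Does every $n$-vertex $K_{k+1}$-connected graph $G$ satisfy $\rho(G)\ge\rho(P_n^k)$?
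\end{que}

By~\cite{CollatzSinogowitz} and Theorem~\ref{thm:connected}, only the cases with $k\ge3$ and $n<10^4k^{10}$ remain open. The example above shows that compressions alone cannot settle them.

\end{document}
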